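\documentclass[12pt, letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1truein]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{remark*}{Remark}
\newtheorem{definition}{Definition}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nz}{\mathbb{Z}_{\ge0}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\tprod}[2]{K^{\mb{#1}}_{\mb{#2}}}
\DeclareMathOperator{\wsat}{wsat}
\DeclareMathOperator{\supp}{supp}

\title{Exact weak saturation numbers of tensor products of cliques in the complete hypergraph}
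\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a $q$-uniform hypergraph $H$, the weak saturation number $\wsat(K^q_n,H)$ is the least number of edges from which the complete $q$-uniform hypergraph $K^q_n$ can be rebuilt edge by edge, with every new edge completing a copy of $H$.

We find this number exactly, in every uniformity, for all complete $q$-partite hypergraphs whose part sizes differ by at most one. In particular, for $n\ge q^2t$,
\[
\wsat(K^q_n,K^q_{t,\ldots,t})=\sum_{i=1}^{t-1}(-1)^{i-1}\binom{t-1}{i}\binom{n}{q-i}.
\]
The case of graphs is due to Kalai (Graphs and Combinatorics, 1985) and to Kronenberg, Martins, and Morrison (Journal of Combinatorial Theory, Series A, 2021). For $q\ge3$, Bulavka, Tancer, and Tyomkyn (Combinatorica, 2023) had found the leading term.

We also find the exact value for every join of boundaries of simplices, when $n$ is large. It equals $\binom{n-1}{q-1}+\binom{n-1}{\omega-2}$, where $\omega$ is the number of simplices of odd dimension.

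Both results come from one lower bound for all tensor products of cliques, proved in characteristic two, and from two new constructions that attain it.
\end{abstract}

\section{Introduction}

Graph bootstrap percolation is a monotone cellular automaton on the edges of a graph or hypergraph, first studied by Bollob\'as~\cite{Bol}. Fix a host hypergraph $G$ and a pattern $H$. Starting from a spanning subhypergraph $F$ of $G$, we may add an edge of $G$ whenever it lies in a copy of $H$ all of whose other edges are already present. If every edge of $G$ can be reached in this way, then $F$ is \emph{weakly $H$-saturated} in $G$. The \emph{weak saturation number} $\wsat(G,H)$ is the smallest size of such an $F$.

The classical host is the complete $q$-uniform hypergraph $K^q_n$. For this host the order of growth of $\wsat(K^q_n,H)$ is known for every $H$~\cite{Tuza}, the leading coefficient is known to exist~\cite{ST}, and there are general lower bounds on it~\cite{TerLower}. Exact values in uniformity $q\ge3$ are rare. The main examples are the pyramids of Pikhurko~\cite{Pik} and the cliques, for which~\cite{Lov,Fra82,Kal85,Alon}
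\begin{equation}\label{eq:clique}
\wsat(K^q_n,K^q_{q+k})=\binom nq-\binom{n-k}{q}.
\end{equation}
The lower bounds in these results are algebraic. The following family contains both the cliques and the complete $q$-partite hypergraphs, the other patterns on which algebraic methods have been most successful.

\begin{definition}[\cite{Pik,Ter}]
For hypergraphs $G_1$ and $G_2$ on disjoint vertex sets, the \emph{tensor product} $G_1\otimes G_2$ has as edges all unions $e_1\cup e_2$ with $e_1\in G_1$ and $e_2\in G_2$. For integer vectors $\mb s$ and $\mb r$ of length $d$ with $r_i\ge s_i\ge1$, put
\[
\tprod{s}{r}:=K^{s_1}_{r_1}\otimes\cdots\otimes K^{s_d}_{r_d}.
\]
The vertex sets of the factors are the \emph{parts} of $\tprod sr$. When $\mb s=(1,\ldots,1)$ has length $q$, this is the complete $q$-partite hypergraph $K^q_{r_1,\ldots,r_q}$.
\end{definition}

Much is known about these patterns when the host is a tensor product as well; see Alon~\cite{Alon}, Pikhurko~\cite{Pik}, Moshkovitz and Shapira~\cite{MS}, Bulavka, Tancer, and Tyomkyn~\cite{BTT}, and the recent paper of Terekhov~\cite{Ter}, which is our starting point. In those results the host dictates where the parts of the pattern may be placed. The complete host imposes no such restriction, and there much less is known. For graphs, the work of Kalai~\cite{Kal85} and of Kronenberg, Martins, and Morrison~\cite{KMM} gives, for large $n$,
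\begin{equation}\label{eq:kmm}
\wsat(K^2_n,K^2_{t,t})=(t-1)n-\binom{t-1}{2},\qquad \wsat(K^2_n,K^2_{t,t+1})=\wsat(K^2_n,K^2_{t,t})+1.
\end{equation}
For hypergraphs, Bulavka, Tancer, and Tyomkyn~\cite{BTT} proved that $\wsat(K^q_n,K^q_{r_1,\ldots,r_q})=(\min_i r_i-1+o(1))\binom{n}{q-1}$. Our first result gives the exact value, in every uniformity, whenever the parts are as equal as possible. We write $[z^q]A$ for the coefficient of $z^q$ in a power series $A$.

\begin{theorem}\label{thm:partite}
Let $q\ge a\ge1$ and $t\ge1$ be integers, and let $H$ be the complete $q$-partite hypergraph with $a$ parts of size $t$ and $q-a$ parts of size $t+1$. Then, for all $n\ge q^2t$,
\[
\wsat(K^q_n,H)=\binom nq-[z^q]\,(1+z)^n(1-z)^{t-1}(1-z^{a+1}).
\]
In particular,
\[
\wsat(K^q_n,K^q_{t,\ldots,t})=\sum_{i=1}^{t-1}(-1)^{i-1}\binom{t-1}{i}\binom{n}{q-i}.
\]
\end{theorem}

For $q=2$ this is~\eqref{eq:kmm}, and for instance $\wsat(K^3_n,K^3_{3,3,3})=n^2-2n$ for $n\ge27$. The value $\binom{n}{q-1}$ for $K^q_{2,\ldots,2}$ is implicit in the theory of null designs~\cite{GJ,Wil,Fra90}. For arbitrary part sizes, the theorem determines as many leading terms of the weak saturation number as there are parts of size at most $\min_ir_i+1$ (Corollary~\ref{cor:general}).

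Our second result treats factors of arbitrary uniformities, each of which is the boundary of a simplex.

\begin{definition}
For a vector $\mb s$ of positive integers, put $J(\mb s):=K^{s_1}_{s_1+1}\otimes\cdots\otimes K^{s_d}_{s_d+1}$.
\end{definition}

Thus $J(\mb s)$ is the join of the boundaries of simplices of dimensions $s_1,\ldots,s_d$. These triangulated spheres range from the boundary of a simplex to that of a cross-polytope. Their weak saturation numbers depend on $\mb s$ only through its sum and the number of its odd entries.

\begin{theorem}\label{thm:join}
Let $\mb s$ be a vector of positive integers with sum $q\ge1$ and with exactly $\omega$ odd entries. Then, for all sufficiently large $n$,
\[
\wsat(K^q_n,J(\mb s))=\binom{n-1}{q-1}+\binom{n-1}{\omega-2}.
\]
\end{theorem}

For example, in uniformity four the patterns $J(4)$ and $J(2,2)$ need $\binom{n-1}{3}$ edges, whereas $J(3,1)$ and $J(2,1,1)$ need exactly one more.

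\paragraph{Proof Strategy}
Both theorems are special cases of Theorem~\ref{thm:main}. For the lower bound we follow Kalai's linear algebraic method~\cite{Kal85}. To each copy of the pattern we attach a multilinear polynomial, and we examine how it changes under a generic space of translations. For cliques this amounts to the exterior algebra argument. For complete multipartite patterns the symmetric algebra gives more. In characteristic two the signs that distinguish these algebras disappear, so one argument covers all tensor products.

The upper bounds take most of the work. For Theorem~\ref{thm:partite} we split the vertex set into a large set $X$ and a small set $Y$. We first add the edges that meet $Y$, by running processes of lower uniformity inside $X$, and the edges inside $X$ then cost nothing. For Theorem~\ref{thm:join} we solve the problem directly for one convenient pattern. We then show that a step using this pattern can be imitated by steps using $J(\mb s)$, with the help of auxiliary vertices, and that these vertices can afterwards be absorbed without wasting an edge.

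\paragraph{Paper Structure}
Section~\ref{sec:main} states the main theorem and derives Theorems~\ref{thm:partite} and~\ref{thm:join} from it. Section~\ref{sec:prelim} collects the tools. The lower bound is proved in Section~\ref{sec:lower} and the upper bounds in Section~\ref{sec:upper}. Section~\ref{sec:cor} gives consequences for other tensor products, and Section~\ref{sec:concl} describes what remains open.

\paragraph{Notation}
We write $[n]=\{1,\ldots,n\}$, and $\binom nj=0$ for $j<0$. A \emph{$q$-graph} is a $q$-uniform hypergraph, identified with its edge set, and $K^q_V$ is the complete $q$-graph on $V$. For a $q$-graph $R$ and a vertex $v$, we denote by $R-v$ the set of edges avoiding $v$, and by $R/v=\{e\setminus\{v\}\mid v\in e\in R\}$ the \emph{link} of $v$. If $v$ is not a vertex of $R$, then $v*R=\{e\cup\{v\}\mid e\in R\}$. We allow $q=0$. The complete $0$-graph is $\{\emptyset\}$, which is also the tensor product of no factors, and the $0$-graph without edges is weakly $\{\emptyset\}$-saturated. For a family $\mc H$ of patterns, weak $\mc H$-saturation allows any member of $\mc H$ at each step.

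\section{Main Theorem}\label{sec:main}

The lower bound is expressed in terms of a set of exponent vectors. For $\alpha\in\Nz^k$, write $|\alpha|=\alpha_1+\cdots+\alpha_k$.

\begin{definition}
Let $k\ge1$, and suppose that $1\le s_i\le r_i\le s_i+k$ for all $i\in[d]$. Put
\[
\mc A_i:=\{\alpha\in\Nz^k\mid |\alpha|\le s_i,\text{ and }\alpha_h\text{ is even for all }h\le r_i-s_i\},
\]
and let $\mc A_k(\mb s,\mb r):=\mc A_1+\cdots+\mc A_d$ be the sumset. Also put $\nu_k(n,j):=[z^j]\,(1+z)^n(1-z)^k$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $k\ge1$, suppose that $1\le s_i\le r_i\le s_i+k$ for all $i\in[d]$, and let $q=s_1+\cdots+s_d$. Then, for all $n\ge k(2q-1)$,
\begin{equation}\label{eq:main}
\wsat(K^q_n,\tprod sr)\ge\binom nq-\sum_{\alpha\in\mc A_k(\mb s,\mb r)}\nu_k(n,q-|\alpha|).
\end{equation}
Equality holds in each of the following cases:
\begin{enumerate}[(i)]
\item $s_i=1$ and $r_i\in\{k,k+1\}$ for all $i\in[d]$, and $n\ge q^2k$;
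\item $k=1$, $r_i=s_i+1$ for all $i\in[d]$, and $n$ is sufficiently large.
\end{enumerate}
\end{theorem}

In case~(i), let $t=k$ and let $a$ be the number of parts of size $t$. Then $\mc A_k(\mb s,\mb r)$ consists of the vectors $(0,\ldots,0,i)$ with $0\le i\le a$. The sum in~\eqref{eq:main} is therefore $[z^q](1+z)^n(1-z)^t(1+z+\cdots+z^a)$, which gives Theorem~\ref{thm:partite}.

Next suppose that $r_i=s_i+k$ for all $i$, and put
\[
m(\mb s):=\sum_{i\in[d]}\lfloor s_i/2\rfloor .
\]
Then $\mc A_k(\mb s,\mb r)$ consists of the vectors $2\gamma$ with $\gamma\in\Nz^k$ and $|\gamma|\le m(\mb s)$, and~\eqref{eq:main} reads
\begin{equation}\label{eq:balanced}
\wsat(K^q_n,\tprod sr)\ge\binom nq-[z^q]\,(1+z)^n(1-z)^k\sum_{j=0}^{m(\mb s)}\binom{k+j-1}{j}z^{2j}.
\end{equation}
For $d=1$, the last sum agrees with $(1-z^2)^{-k}$ up to degree $q$, and we recover the lower bound in~\eqref{eq:clique}. For $k=1$ and $m=m(\mb s)$, the series in~\eqref{eq:balanced} is $(1+z)^{n-1}(1-z^{2m+2})$, so the right-hand side equals
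\begin{equation}\label{eq:w}
w_m(q,n):=\binom{n-1}{q-1}+\binom{n-1}{q-2m-2}.
\end{equation}
Since $\omega=q-2m$, case~(ii) gives Theorem~\ref{thm:join}.

\section{Preliminaries}\label{sec:preliminaries}\label{sec:prelim}

Subsections~\ref{sub:method} and~\ref{sub:two} record standard facts. Subsection~\ref{sub:inv} proves the dimension bound needed in Section~\ref{sec:lower}.

\subsection{Linear Algebraic Method}\label{sub:method}

Let $\F$ be a field, and let $P_j$ be the space of polynomials $f=\sum_e c_ex^e$ over $\F$, where $e$ runs over the $j$-subsets of $[n]$ and $x^e=\prod_{v\in e}x_v$. The \emph{support} $\supp f$ is the $j$-graph $\{e\mid c_e\ne0\}$. We use Kalai's method~\cite{Kal85} in the form in which it appears in~\cite{BTT,Ter}.

\begin{lemma}\label{lem:kalai}
Let $W$ be a subspace of $P_q$ such that every copy of $H$ in $K^q_n$ is the support of an element of $W$. Then $\wsat(K^q_n,H)\ge\binom nq-\dim W$.
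\end{lemma}

\begin{proof}
Suppose that a process adds the edges $e_1,\ldots,e_M$ in this order. Let $f_i\in W$ have as its support the copy completed by $e_i$. Then $\supp f_i$ contains $e_i$ and no $e_j$ with $j>i$. Hence $f_1,\ldots,f_M$ are linearly independent, and $M\le\dim W$.
\end{proof}

\subsection{Links and Ballot Sets}\label{sub:two}

\begin{lemma}\label{lem:link}
Let $\mc H$ be a family of $q$-graphs, let $H\in\mc H$, and let $x$ be a non-isolated vertex of $H$. Let $V$ be a set of at least $|V(H)|$ vertices, and let $v\notin V$. If $F_1$ is weakly $\mc H$-saturated in $K^q_V$ and $F_2$ is weakly $(H/x)$-saturated in $K^{q-1}_V$, then $F_1\cup(v*F_2)$ is weakly $\mc H$-saturated in $K^q_{V\cup\{v\}}$.
\end{lemma}

\begin{proof}
First complete $K^q_V$, and then run the process for $F_2$ in the link of $v$. A copy of $H/x$ in this link extends to a copy of $H$ in which $v$ plays the role of $x$. The remaining edges of that copy lie in $V$, so they are present.
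\end{proof}

The next lemma is the reflection principle, applied to lattice paths whose down-steps are at the positions $e_i$.

\begin{lemma}\label{lem:ballot}
Let $N,j,c\ge0$ and $N\ge2j-c-1$. The number of sets $\{e_1<\cdots<e_j\}\subseteq[N]$ with $e_i\ge2i-c$ for all $i$ is $\binom Nj-\binom N{j-c-1}$.
\end{lemma}

\subsection{Translation-Invariant Polynomials}\label{sub:inv}

\begin{definition}
Let $L=(\ell_{hv})$ be a $k\times n$ matrix over $\F$, and let $y=(y_1,\ldots,y_k)$ be new variables. Define linear maps $\partial^\alpha\colon P_j\to P_{j-|\alpha|}$, for $\alpha\in\Nz^k$, by
\[
f(x+yL)=\sum_{\alpha}y^\alpha\,\partial^\alpha f(x).
\]
Put $I_j(L):=\{f\in P_j\mid f(x+yL)=f(x)\}$. We call $L$ \emph{generic} if its entries are algebraically independent over the prime field of $\F$.
\end{definition}

If $L$ is a single row of ones, then $I_j(L)$ is the space of null designs, whose dimension is well known~\cite{GJ,Wil,Fra90}. We include a proof of the inequality that we need.

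\begin{lemma}\label{lem:null}
If $L=(1,\ldots,1)$ and $n\ge2j-1$, then $\dim I_j(L)\le\nu_1(n,j)$.
\end{lemma}

\begin{proof}
Let $f=\sum c_ex^e$ be a nonzero element of $I_j(L)$. Invariance means that $\sum_{e\supseteq S}c_e=0$ whenever $|S|<j$. Let $e=\{e_1<\cdots<e_j\}$ be the last member of $\supp f$ in the colexicographic order. By Lemma~\ref{lem:ballot}, it is enough to show that $e_i\ge2i$ for all $i$.

Suppose that $e_i<2i$. Put $T=\{e_{i+1},\ldots,e_j\}$ and $A=[e_i]\setminus e$, so that $|T|+|A|<j$. By inclusion--exclusion,
\[
\sum_{e'\supseteq T,\ e'\cap A=\emptyset}c_{e'}=\sum_{S\subseteq A}(-1)^{|S|}\sum_{e'\supseteq T\cup S}c_{e'}=0 .
\]
Every $e'\ne e$ on the left has an element outside $T$ that is larger than $e_i$, so it comes after $e$. The left-hand side therefore equals $c_e\neq0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:generic}
If $L$ is generic and $n\ge k(2j-1)$, then $\dim I_j(L)\le\nu_k(n,j)$.
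\end{lemma}

\begin{proof}
The space $I_j(L)$ is the kernel of a matrix whose entries are polynomials in the entries of $L$, so specializing $L$ cannot decrease its dimension. Partition $[n]$ into $k$ classes, of sizes $n_1,\ldots,n_k\ge2j-1$, and let the rows of $L$ be their indicator vectors. The $k$ translations now act on disjoint sets of variables. Hence the invariant polynomials form the tensor product of the spaces of invariant polynomials of the classes. By Lemma~\ref{lem:null}, the part of degree $j$ has dimension at most $[z^j]\prod_{h\in[k]}(1+z)^{n_h}(1-z)=\nu_k(n,j)$.
\end{proof}

\begin{proposition}\label{prop:dim}
Let $L$ be generic, let $n\ge k(2q-1)$, and let $\mc A\subseteq\Nz^k$ consist of vectors with $|\alpha|\le q$. Then the space $W=\{f\in P_q\mid\partial^\alpha f=0\text{ for all }\alpha\notin\mc A\}$ satisfies
\[
\dim W\le\sum_{\alpha\in\mc A}\nu_k(n,q-|\alpha|).
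\]
\end{proposition}

\begin{proof}
List $\mc A$ as $\alpha^1,\ldots,\alpha^M$ with $|\alpha^1|\le\cdots\le|\alpha^M|$. Let $W_i$ be the set of $f\in W$ with $\partial^{\alpha^j}f=0$ for all $j>i$. Then $W_M=W$, and $W_0=0$ because $\partial^0f=f$. Fix $i\ge1$, put $\alpha=\alpha^i$, and let $f\in W_i$. Comparing the coefficients of $y^\alpha$ in two expansions of $f(x+yL+y'L)$ gives
\[
(\partial^\alpha f)(x+y'L)=\sum_{\gamma\ge\alpha}\binom{\gamma}{\alpha}(y')^{\gamma-\alpha}\,\partial^\gamma f(x),
\]
where the inequality and the binomial coefficient are taken coordinatewise. The terms with $\gamma\ne\alpha$ vanish, since $|\gamma|>|\alpha|$. Thus $\partial^\alpha$ maps $W_i$ into $I_{q-|\alpha|}(L)$, with kernel $W_{i-1}$. Now apply Lemma~\ref{lem:generic} and sum over $i$.
\end{proof}

\section{Lower Bound in Theorem~\ref{thm:main}}\label{sec:lower}

\begin{proof}
Let $\F$ be a field of characteristic two over which there is a generic $k\times n$ matrix $L$. Let $W$ be the space from Proposition~\ref{prop:dim} with $\mc A=\mc A_k(\mb s,\mb r)$. By Lemma~\ref{lem:kalai}, it suffices to show that every copy of $\tprod sr$ is the support of an element of $W$.

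Let $B_1,\ldots,B_d$ be the parts of a copy, and put $k_i=r_i-s_i$. For a set $C$ of $k_i$ vertices, let $\Delta_i(C)$ be the minor of $L$ with rows $1,\ldots,k_i$ and columns $C$; the empty minor is $1$. All these minors are nonzero. Define
\[
f_i=\sum_{e\subseteq B_i,\ |e|=s_i}\Delta_i(B_i\setminus e)\,x^e,\qquad f=f_1\cdots f_d .
\]
The parts are disjoint, so $f\in P_q$ and $\supp f$ is the given copy.

Fix $h\le k_i$, and consider $\sum_v\ell_{hv}\,\partial f_i/\partial x_v$. For $e'\subseteq B_i$ with $|e'|=s_i-1$, the coefficient of $x^{e'}$ in this polynomial is
\[
\sum_{v\in B_i\setminus e'}\ell_{hv}\,\Delta_i\big(B_i\setminus(e'\cup\{v\})\big).
\]
In characteristic two this is the Laplace expansion of a determinant in which row $h$ occurs twice, so it is zero. By the chain rule, the derivative of $f_i(x+yL)$ with respect to $y_h$ vanishes. Hence only even powers of $y_h$ occur in $f_i(x+yL)$. The degree of $f_i(x+yL)$ in $y$ is at most $s_i$, so all its exponent vectors in $y$ belong to $\mc A_i$. Consequently, all exponent vectors in $y$ of $f(x+yL)$ belong to $\mc A_1+\cdots+\mc A_d$, that is, $f\in W$.
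\end{proof}

\section{Upper Bound in Theorem~\ref{thm:main}}\label{sec:upper}

\subsection{Case: complete multipartite hypergraphs}\label{sub:partite}

Fix $t\ge1$. For $q,a\ge0$, let $H_{q,a}$ be the complete $q$-partite hypergraph with $\min(a,q)$ parts of size $t$ and all other parts of size $t+1$. For $a\ge-1$, put
\[
A_a(n):=(1+z)^n(1-z)^{t-1}(1-z^{a+1}),
\]
so that $A_{-1}(n)=0$. Case~(i) of Theorem~\ref{thm:main} follows from the next statement.

\begin{proposition}\label{prop:partite}
For $q,a\ge0$ and $n\ge q^2t$, there is a weakly $H_{q,a}$-saturated hypergraph in $K^q_n$ that misses exactly $[z^q]A_a(n)$ edges.
\end{proposition}

\begin{proof}
We use induction on $q$, for all $a$ simultaneously. For $q=0$ the only edge may be missing. Let $q\ge1$, and let $r_1\le\cdots\le r_q$ be the part sizes of $H_{q,a}$. Split the vertex set into $Y=[qt]$ and a set $X$ of size $n'=n-qt$. Note that $n'\ge(q-1)^2t$ and $n'\ge(q-1)(t+1)$.

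For $g\subseteq Y$ with $|g|\le q$, the \emph{fibre} of $g$ is the set of edges $e$ with $e\cap Y=g$. If $|g|=b$, we identify this fibre with $K^{q-b}_X$. We complete the fibres one after another. The non-empty sets $g$ come first, ordered by size and, for equal sizes, by their largest element, with ties broken arbitrarily. The empty set comes last.

Let $|g|=b\ge1$, and let $h(g)=\max g-b$ be the number of elements of $Y\setminus g$ below $\max g$. The initial edges in the fibre of $g$ are chosen as follows.
\begin{enumerate}[(a)]
\item If $h(g)\ge t$, take the weakly $H_{q-b,a}$-saturated hypergraph given by the induction hypothesis. It misses $[z^{q-b}]A_a(n')$ edges.
\item If $h(g)=t-1$ and $a\ge1$, take the weakly $H_{q-b,a-1}$-saturated hypergraph given by the induction hypothesis. It misses $[z^{q-b}]A_{a-1}(n')$ edges.
\item Otherwise, take the whole fibre.
\end{enumerate}
In the fibre of the empty set we take no edges.

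We check that the fibres in (a) and (b) can be completed. The pattern in~(a) has part sizes $r_1,\ldots,r_{q-b}$, and we put $r=r_q$. The pattern in~(b) has part sizes $r_2,\ldots,r_{q-b+1}$, and we put $r=r_1=t$. In both cases $r$ is the size of one of the $b$ unused parts, and $r-1\le h(g)$. Run the process of lower uniformity in the fibre of $g$. Suppose that one of its steps adds the edge $f$ by completing a copy $C\subseteq K^{q-b}_X$. We extend $C$ to a copy of $H_{q,a}$ by adding $b$ parts:
\begin{itemize}
\item one part consists of $\max g$ and $r-1$ smaller elements of $Y\setminus g$;
\item each of the other $b-1$ parts consists of its own element of $g\setminus\{\max g\}$ and of vertices of $X$ that are not used elsewhere in the copy.
\end{itemize}
There is room for this, as at most $(q-1)(t+1)$ vertices of $X$ are used. Let $e$ be an edge of the resulting copy. The first new part lies in $Y$, so $e\cap Y$ is non-empty. If $e\cap Y\ne g$, then either $|e\cap Y|<b$, or $|e\cap Y|=b$ and $\max(e\cap Y)<\max g$. In both cases $e$ lies in an earlier fibre and is present. If $e\cap Y=g$, then $e$ is the union of $g$ and an edge of $C$. Hence $g\cup f$ is the only missing edge of the copy, and it may be added.

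At this point all edges meeting $Y$ are present. To add an edge $\{x_1,\ldots,x_q\}\subseteq X$, form the $i$-th part from $x_i$ and $r_i-1$ vertices of $Y$. The parts can be chosen disjoint because $\sum_i(r_i-1)\le qt$, and every other edge of this copy meets $Y$.

It remains to count the missing edges. For $b\le q$ we have $t-1+b\le qt$, so the number of $b$-subsets of $Y$ with $h(g)\le t-1$ is $\binom{t-1+b}{b}=[z^b](1-z)^{-t}$. Similarly, the number with $h(g)\le t-2$ is $[z^b](1-z)^{-(t-1)}$. Up to degree $q$, the non-empty sets with $h(g)\ge t$ are therefore counted by $(1+z)^{qt}-(1-z)^{-t}$, and those with $h(g)=t-1$ by $z(1-z)^{-t}$. Including the fibre of the empty set, the number of missing edges is the coefficient of $z^q$ in
\begin{multline*}
A_a(n')\big((1+z)^{qt}-(1-z)^{-t}\big)+A_{a-1}(n')\,z(1-z)^{-t}+(1+z)^{n'}\\
=A_a(n)+(1+z)^{n'}\left(1-\frac{(1-z^{a+1})-z(1-z^a)}{1-z}\right)=A_a(n).\qedhere
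\end{multline*}
\end{proof}

\subsection{Case: joins of boundaries of simplices}\label{sub:join}

We must show that $\wsat(K^q_n,J(\mb s))\le w_m(q,n)$ for $m=m(\mb s)$ and large $n$. The function in~\eqref{eq:w} satisfies
\begin{equation}\label{eq:pascal}
w_m(q,n+1)=w_m(q,n)+w_m(q-1,n),
\end{equation}
which matches Lemma~\ref{lem:link}. The order of the entries of $\mb s$ is irrelevant. We write $J(a,b,\mb u)=J(a,b)\otimes J(\mb u)$, where $\mb u$ may be empty.

To absorb auxiliary vertices we need a stronger statement, in which some edges are prescribed in advance. The possible loss is measured by the following parameter. Its recursion is familiar from the study of evasiveness; see~\cite{For}.

\begin{definition}
Let $R$ be a uniform hypergraph. Put $\beta(R)=0$ if $R$ has no edges or if all its edges have a common vertex, and put $\beta(\{\emptyset\})=1$. Otherwise, let $\beta(R)$ be the minimum of $\beta(R-v)+\beta(R/v)$ over the non-isolated vertices $v$ of $R$.
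\end{definition}

In all cases, $\beta(R)\le\beta(R-v)+\beta(R/v)$ for every vertex $v$. The \emph{shadow} of a $q$-graph is the set of $(q-1)$-subsets of its edges.

\begin{lemma}\label{lem:beta}
For all $a,b\ge1$, every vector $\mb u$ of positive integers, and every uniform hypergraph $R$, the following hold:
\begin{enumerate}[(a)]
\item $\beta(J(\mb u))\le1$;
\item $\beta(R\otimes J(\mb u))\le\beta(R)$;
\item the shadow $S$ of $J(a,b)$ satisfies $\beta(S)\le(a+1)(b+1)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a vertex $v$ of $J(\mb u)$, the edges of $J(\mb u)-v$ have a common vertex, and $J(\mb u)/v$ is a hypergraph of the same kind and of smaller uniformity. This gives~(a) by induction. For~(b), follow the recursion that defines $\beta(R)$, and use~(a) whenever it reaches $\{\emptyset\}$.

For~(c), put
\[
S(r,j)=\big(K^{j-1}_r\otimes K^b_{b+1}\big)\cup\big(K^j_r\otimes K^{b-1}_{b+1}\big),
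\]
where the two products have the same two parts and $K^{-1}_r$ has no edges. Then $S=S(a+1,a)$. Using a vertex of the first part, we get $\beta(S(r,j))\le\beta(S(r-1,j))+\beta(S(r-1,j-1))$.

We have $S(r,0)=K^{b-1}_{b+1}$. For $b\ge2$, the deletion and the link of a vertex of this hypergraph are $J(b-1)$ and $K^{b-2}_b$, so $\beta(S(r,0))\le b$ by induction on $b$. Next, $S(0,1)=J(b)$, and for $j\ge2$ the edges of $S(j-1,j)$ have a common vertex. Hence $\beta(S(j,j))\le b+1$ for all $j\ge1$. It follows that $\beta(S(j+1,j))\le b+1+\beta(S(j,j-1))$, and so $\beta(S)\le a(b+1)+b$.
\end{proof}

\begin{definition}
A family $\mc H$ of $q$-graphs is \emph{$m$-tight} if the following holds for every $q$-graph $R$. For every sufficiently large set $V\supseteq V(R)$, there is a $q$-graph $F$ on $V$ such that $R\cup F$ is weakly $\mc H$-saturated in $K^q_V$ and
\[
|F|\le w_m(q,|V|)+\beta(R)-|R|.
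\]
A single pattern $H$ is $m$-tight if the family $\{H\}$ is.
\end{definition}

Taking $R$ without edges, we see that it suffices to prove that $J(\mb s)$ is $m(\mb s)$-tight. We start with one pattern for each pair $(q,m)$. Let $J_{q,m}$ be the $q$-graph $J(c,1,\ldots,1)$ with $c=\min(2m+1,q)$, and let $J_{0,m}=\{\emptyset\}$.

\begin{lemma}\label{lem:standard}
For all $q,m\ge0$, the pattern $J_{q,m}$ is $m$-tight.
\end{lemma}

\begin{proof}
For $q=0$ take $F=\emptyset$. Let $q\ge1$. Call an edge $e=\{e_1<\cdots<e_q\}$ of $K^q_n$ \emph{late} if $1\notin e$ and $e_i-1\ge2i-c$ for all $i$. By Lemma~\ref{lem:ballot}, for large $n$ there are $\binom{n-1}{q}-\binom{n-1}{q-c-1}$ late edges. So the set $F^*$ of all other edges has size $w_m(q,n)$. It contains every edge through the vertex $1$.

Let $e$ be late. For $i>c$, there are $e_i-i-1\ge i-c$ vertices below $e_i$ outside $e\cup\{1\}$. Hence we can choose distinct such vertices $h_i<e_i$, one for each $i>c$. The parts $\{1,e_1,\ldots,e_c\}$ and $\{h_i,e_i\}$ for $i>c$ give a copy of $J_{q,m}$ that contains $e$. Every other edge of this copy has a smaller sum of vertices than $e$. Adding the late edges in increasing order of their sums, we see that $F^*$ is weakly $J_{q,m}$-saturated.

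Now let $R$ be given. We use induction on $q$ and then on the number of non-isolated vertices of $R$. If $R$ has no edges, take $F=F^*$. If its edges have a common vertex, give this vertex the label $1$ and take $F=F^*\setminus R$. Otherwise, choose a non-isolated vertex $v$ with $\beta(R)=\beta(R-v)+\beta(R/v)$. The pattern $J_{q,m}$ has a vertex whose link is $J_{q-1,m}$. On $V\setminus\{v\}$, the induction hypothesis gives $F_1$ for $R-v$ and $J_{q,m}$, and it gives $F_2$ for $R/v$ and $J_{q-1,m}$. By Lemma~\ref{lem:link} and~\eqref{eq:pascal}, the hypergraph $F=F_1\cup(v*F_2)$ is as required.
\end{proof}

We now describe how one pattern can stand in for another.

\begin{definition}
A family $\mc H$ of $q$-graphs \emph{simulates} a $q$-graph $H$ if, for every $e\in H$, there are $(q-1)$-graphs $S_0\subseteq S$ on $V(H)$ with the following two properties:
\begin{itemize}
\item $|S_0|\le|S|-\beta(S)$;
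\item if $v$ is a new vertex, then some process with patterns from $\mc H$ that starts from $(H\setminus\{e\})\cup(v*S_0)$ reaches $e$ and all edges of $v*S$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:simulate}
Suppose that $\mc H$ simulates $H$, and that some member of $\mc H$ has a vertex whose link is an $m$-tight pattern $H'$. If $\mc H\cup\{H\}$ is $m$-tight, then so is $\mc H$.
\end{lemma}

\begin{proof}
Fix $R$ and a large set $V_0\supseteq V(R)$. Take $F_0$ such that $R\cup F_0$ is weakly $(\mc H\cup\{H\})$-saturated in $K^q_{V_0}$ and $|F_0|\le w_m(q,|V_0|)+\beta(R)-|R|$. Fix a process that completes it, and suppose that $M$ of its steps use $H$. For the $j$-th of these steps, introduce a new vertex $v_j$. Let $S^j_0\subseteq S^j$ be the $(q-1)$-graphs on $V_0$ that simulate this step, and add $v_j*S^j_0$ to the initial hypergraph. Using only patterns from $\mc H$, we can now reach all of $K^q_{V_0}$ and every $v_j*S^j$.

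Put $V_j=V_0\cup\{v_1,\ldots,v_j\}$. Since $H'$ is $m$-tight, there is a $(q-1)$-graph $F_j$ such that $S^j\cup F_j$ is weakly $H'$-saturated in $K^{q-1}_{V_{j-1}}$ and
\[
|F_j|\le w_m(q-1,|V_{j-1}|)+\beta(S^j)-|S^j|\le w_m(q-1,|V_{j-1}|)-|S^j_0|.
\]
The size of $V_0$ needed for this does not depend on $M$, because the $S^j$ fall into a finite list of isomorphism types determined by $H$. Add $v_j*F_j$ to the initial hypergraph as well. By Lemma~\ref{lem:link}, we can complete $K^q_{V_1},\ldots,K^q_{V_M}$ in turn.

The vertex $v_j$ contributes at most $w_m(q-1,|V_{j-1}|)$ initial edges in total. Any number of further vertices can be added in the same way, with $S^j=S^j_0=\emptyset$. By~\eqref{eq:pascal}, for every $n\ge|V_0|+M$ we use at most $w_m(q,n)+\beta(R)-|R|$ initial edges besides those of $R$.
\end{proof}

Two simulations will be enough. The first splits a factor, and the second merges two factors.

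\begin{lemma}\label{lem:moves}
Let $a,b\ge1$, and let $\mb u$ be a possibly empty vector of positive integers.
\begin{enumerate}[(a)]
\item The pattern $J(a+b,\mb u)$ simulates $J(a,b,\mb u)$.
\item The family $\{J(a+1,b,\mb u),\,J(a,b+1,\mb u)\}$ simulates $J(a+b+1,\mb u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $U=J(\mb u)$, and write $\partial T=K^{|T|-1}_T$ for a set $T$. In both parts the pattern to be simulated has the form $\Sigma\otimes U$. Let its missing edge be $e=f_0\cup u_0$, where $f_0\in\Sigma$ and $u_0\in U$.

(a) Here $\Sigma=J(a,b)$. Every member of the shadow of $\Sigma$ lies in exactly two edges of $\Sigma$. Call these two edges adjacent. The resulting graph on the $(a+1)(b+1)$ edges of $\Sigma$ is connected, so it has a spanning tree rooted at $f_0$. For $f\ne f_0$, let $\rho(f)$ be the intersection of $f$ with its parent. The sets $\rho(f)$ are distinct.

Let $S$ be the tensor product of the shadow of $\Sigma$ with $U$. Obtain $S_0$ from $S$ by deleting $\rho(f)\cup u_0$ for all $f\ne f_0$. By parts (b) and (c) of Lemma~\ref{lem:beta}, we have $|S|-|S_0|=(a+1)(b+1)-1\ge\beta(S)$.

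For each $f\in\Sigma$, the hypergraph $\partial(f\cup\{v\})\otimes U$ is a copy of $J(a+b,\mb u)$. Use these copies one at a time, treating children before their parents. When we reach $f\ne f_0$, the only missing edge of its copy is $\{v\}\cup\rho(f)\cup u_0$. When we reach $f_0$, the only missing edge is $e$.

(b) Here $\Sigma=\partial T$ with $|T|=a+b+2$. Partition $T$ into a set $P$ of size $a+1$ and a set $Q$ of size $b+1$, in such a way that $Q\subseteq f_0$. Let $S=\partial P\otimes\partial Q\otimes U$, and obtain $S_0$ by deleting any one edge. Then $|S|-|S_0|=1\ge\beta(S)$ by Lemma~\ref{lem:beta}(a). We have
\begin{align*}
\partial(P\cup\{v\})\otimes\partial Q\otimes U&=(v*S)\cup(\{P\}\otimes\partial Q\otimes U),\\
\partial P\otimes\partial(Q\cup\{v\})\otimes U&=(v*S)\cup(\partial P\otimes\{Q\}\otimes U).
\end{align*}
These are copies of $J(a+1,b,\mb u)$ and $J(a,b+1,\mb u)$. Their edges outside $v*S$ belong to $\Sigma\otimes U$, and $e$ lies only in the second copy. So the first copy supplies the missing edge of $v*S$, and then the second supplies $e$.
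\end{proof}

Parity enters the upper bound through the following lemma.

\begin{lemma}\label{lem:parity}
Let $\mc E$ be a set of vectors of positive integers, considered up to the order of their entries. Suppose that, for all $a,b\ge1$ and all $\mb u$,
\begin{enumerate}
\item[\rm(S)] if $(a+b,\mb u)\in\mc E$, then $(a,b,\mb u)\in\mc E$;
\item[\rm(M)] if $(a+1,b,\mb u)\in\mc E$ and $(a,b+1,\mb u)\in\mc E$, then $(a+b+1,\mb u)\in\mc E$.
\end{enumerate}
If $\mc E$ contains a vector $\mb s$ with sum $q$, then it contains the vector $(c,1,\ldots,1)$ with sum $q$ and $c=\min(2m(\mb s)+1,q)$.
\end{lemma}

\begin{proof}
We claim that an even entry can be merged with any other entry: if $(a,b,\mb u)\in\mc E$ and $a$ is even, then $(a+b,\mb u)\in\mc E$. We use induction on $a+b$, for all $\mb u$ simultaneously.

If $b\ge2$, split $b$ into $b-1$ and $1$ by~(S), and merge $a$ with $1$ by the induction hypothesis. This gives $(a+1,b-1,\mb u)\in\mc E$. Now apply~(M) to this vector and $(a,b,\mb u)$.

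If $b=1$, then by~(M) it suffices to show that $(a-1,2,\mb u)\in\mc E$. For $a=2$ this is the given vector. For $a\ge4$, split $a$ into $a-2$ and $2$, and merge $a-2$ with $1$ by the induction hypothesis. This proves the claim.

Starting from $\mb s$, split every odd entry $s_i\ge3$ into $s_i-1$ and $1$. The even entries now have sum $2m(\mb s)$, and all other entries equal $1$. If there are even entries, merge them into a single entry, and then merge this entry with a $1$ if there is one.
\end{proof}

\begin{proof}[Proof of case~(ii) of Theorem~\ref{thm:main}]
We show by induction on the sum $q$ of $\mb s$ that $J(\mb s)$ is $m$-tight, where $m=m(\mb s)$. The case $q=0$ is part of Lemma~\ref{lem:standard}.

Let $q\ge1$. Obtain $\mb s'$ by decreasing one entry of $\mb s$ by one, choosing an odd entry if there is one, and discarding it if it becomes zero. Then $J(\mb s')$ is the link of a vertex of $J(\mb s)$. If an odd entry was chosen, then $m(\mb s')=m$. Otherwise $q=2m$ and $m(\mb s')=m-1$, and in this case $w_{m-1}(q-1,n)=w_m(q-1,n)$ for all $n$. Either way, $J(\mb s')$ is $m$-tight by the induction hypothesis.

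Apply Lemma~\ref{lem:parity} to the smallest set that contains $\mb s$ and is closed under (S) and~(M). Together with Lemma~\ref{lem:moves}, it gives a chain of families
\[
\{J(\mb s)\}=\mc H_0\subseteq\mc H_1\subseteq\cdots\subseteq\mc H_p,\qquad J_{q,m}\in\mc H_p,
\]
in which $\mc H_{i+1}$ is obtained from $\mc H_i$ by adding one pattern that $\mc H_i$ simulates. The family $\mc H_p$ is $m$-tight by Lemma~\ref{lem:standard}. Every $\mc H_i$ contains $J(\mb s)$, which has an $m$-tight link. Hence Lemma~\ref{lem:simulate} shows that $\mc H_{p-1},\ldots,\mc H_0$ are $m$-tight as well.
\end{proof}

\section{Corollaries for other tensor products}\label{sec:cor}

An exact result for a link yields several leading terms for the pattern itself.

\begin{corollary}\label{cor:general}
\leavevmode
\begin{enumerate}[(a)]
\item Let $t=r_1\le\cdots\le r_q$. Suppose that exactly $a$ of these numbers equal $t$ and exactly $j$ of them are at most $t+1$. Then
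\[
\wsat(K^q_n,K^q_{r_1,\ldots,r_q})=\binom nq-[z^q]\,(1+z)^n(1-z)^{t-1}(1-z^{a+1})+O(n^{q-j-1}).
\]
\item Let $r_i=s_i+k$ for all $i\in[d]$, where $k\ge1$, and let $j=\max_is_i$. Then the two sides of~\eqref{eq:balanced} differ by $O(n^{q-j-1})$.
\end{enumerate}
\end{corollary}

\begin{proof}
In~(a), every edge of $K^q_{r_1,\ldots,r_q}$ lies in a copy of $H_{q,a}$ inside $K^q_{r_1,\ldots,r_q}$. So the lower bound follows from Theorem~\ref{thm:partite}. In~(b), the lower bound is~\eqref{eq:balanced} itself.

In both parts the lower bound has the form $\Phi_q(n)$, where $\Phi_i(n)=[z^i](1+z)^np(z)$ for a fixed polynomial $p$. Thus $\Phi_i(n+1)=\Phi_i(n)+\Phi_{i-1}(n)$. Let $G_q$ be the given pattern. There is a sequence $G_q,G_{q-1},\ldots,G_j$, each term of which is a vertex link of the previous one, with $G_j=H_{j,a}$ in~(a) and $G_j=K^j_{j+k}$ in~(b). Put $\varepsilon_i(n)=\wsat(K^i_n,G_i)-\Phi_i(n)$. For large $n$ we have $\varepsilon_j(n)=0$. In~(a) this is Theorem~\ref{thm:partite}, and in~(b) it follows from~\eqref{eq:clique} because $j\le2m(\mb s)+1$. Lemma~\ref{lem:link} gives $\varepsilon_i(n+1)\le\varepsilon_i(n)+\varepsilon_{i-1}(n)$ for $i>j$ and large $n$. Hence $\varepsilon_q(n)\le O(n^{q-j-1})$.
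\end{proof}

For instance, if the two smallest parts both have size $t$, then
\[
\wsat(K^q_n,K^q_{r_1,\ldots,r_q})=(t-1)\binom n{q-1}-\binom{t-1}2\binom n{q-2}+O(n^{q-3}),
\]
however large the other parts are.

\section{Conclusion}\label{sec:concl}

We have not determined $\wsat(K^q_n,\tprod sr)$ for all $\mb s$ and $\mb r$, and the bound~\eqref{eq:main} can be strict when the differences $r_i-s_i$ are not all equal.

\begin{example}
Let $\mb s=(1,2)$, $\mb r=(1,3)$, and $k=1$. Then $\mc A_1(\mb s,\mb r)=\{0,1,2,3\}$, and the right-hand side of~\eqref{eq:main} is zero. However, the pattern has three edges, so no process can start from fewer than two.
\end{example}

When all the differences equal $k$, the bound is now known to be exact for large $n$ if $d=1$, if $\mb s=(1,\ldots,1)$, or if $k=1$. Our simulations use the assumption $k=1$ in an essential way.

\begin{question}
Does equality hold in~\eqref{eq:balanced} for all $\mb s$ and $k$, when $n$ is large?
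\end{question}

The smallest open case is $K^2_4\otimes K^1_3$, where Corollary~\ref{cor:general} leaves only an additive constant undetermined.

\begin{question}
What is the exact value of $\wsat(K^q_n,K^q_{r_1,\ldots,r_q})$ for $q\ge3$, when the part sizes differ by more than one?
\end{question}

Finally, Theorem~\ref{thm:join} suggests that linear algebra modulo two may govern the weak saturation numbers of a much wider class of spheres.

\begin{question}
Let $H$ be the hypergraph of facets of a simplicial $q$-polytope. For large $n$, is $\wsat(K^q_n,H)$ equal to the codimension of the subspace of $\F_2^{\binom nq}$ spanned by the indicator vectors of the copies of $H$?
\end{question}

\end{document}
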